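\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iv}{\overset{d}{=}}

\begin{document}
\title{On unimodality of exponential functionals of L\'evy processes and of stationary generalized Ornstein-Uhlenbeck processes}
\author{Claude}
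\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the exponential functional $\int_0^\infty \ee^{-\xi_s}\rmd s$ of a L\'evy process $\xi$ is unimodal whenever the negative jumps of $\xi$ have a monotone L\'evy density. The positive jumps, the drift, the Gaussian part and the killing are arbitrary. This covers all subordinators, all processes with a unimodal L\'evy measure, and the first passage times of all strictly stable processes. Without the condition the result fails, and the functional can have arbitrarily many modes.\\
We also determine how far Yamazato's theorem on Ornstein-Uhlenbeck processes extends. The stationary distribution of a Markov modulated generalized Ornstein-Uhlenbeck process is unimodal for every additive noise if and only if there is no modulation and the process in the exponent has no positive jumps.
\end{abstract}

\section{Introduction}\label{S1}

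Let $((\xi,\eta),J)$ be a bivariate Markov additive process (MAP) whose modulator $J$ is an irreducible Markov chain on a finite set $S$. The associated \emph{Markov modulated generalized Ornstein-Uhlenbeck (MMGOU) process} of \cite{BS} is
\begin{equation}\label{eq:GOU}
V_t=\ee^{-\xi_t}\Big(V_0+\int_{(0,t]}\ee^{\xi_{s-}}\rmd\eta_s\Big),\quad t\geq0 .
\end{equation}
It solves $\rmd V_t=V_{t-}\rmd U_t+\rmd L_t$ for a MAP $((U,L),J)$ in one-to-one correspondence with $((\xi,\eta),J)$, where $U$ depends on $\xi$ only. For $|S|=1$ the drivers are L\'evy processes and $V$ is a \emph{generalized Ornstein-Uhlenbeck (GOU) process}. If in this case $\xi$ drifts to $+\infty$, then a stationary distribution exists if and only if
\begin{equation}\label{eq:Vinf}
V_\infty=\int_{(0,\infty)}\ee^{-\xi_{s-}}\rmd L_s
\end{equation}
converges, and it is then the law of $V_\infty$, see \cite{LM}. For independent $\xi$ and $\eta$ one has $L=\eta$. The choice $\eta_t=t$ leads to the \emph{exponential functional}
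\begin{equation}\label{eq:I}
I_\xi=\int_0^\zeta \ee^{-\xi_s}\rmd s ,
\end{equation}
where we allow $\xi$ to be killed at an independent exponential time $\zeta\leq\infty$. This variable is also the lifetime of a positive self-similar Markov process \cite{Lam}, and it governs Asian options, fragmentations and diffusions in random media, see the survey \cite{BY05}.

A great deal is known about these laws. Behme, Di Tella and Sideris \cite{BDS} compute moments of the stationary MMGOU process, and Alsmeyer and Behme \cite{AB} obtain its tails. Continuity and support in the GOU case are treated in \cite{BLM,BLRR,LS}, and Patie and Savov \cite{PS18} determine the Mellin transform of $I_\xi$ for every $\xi$. These results leave open the most basic question about the \emph{shape} of the distribution, namely whether it has a single mode.

For $\xi_t=t$ the stationary distributions are exactly the selfdecomposable laws. Their unimodality was an open problem for decades, until Wolfe \cite{Wolfe} proved it on the half-line and Yamazato \cite{Yam} in general. If $\xi$ is unkilled and has no positive jumps, then $V_\infty$ is again selfdecomposable \cite{BLM}, and hence unimodal. In the presence of positive jumps we are aware of special cases only. For some killed processes the density of $I_\xi$ is monotone \cite{PRS,PS12}. A cell growth equation corresponding to a Poisson process $\xi$ is treated in \cite{CGM}, and hitting times and functionals of stable processes are studied in \cite{LeS14,LeS19}.

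In this paper we obtain three results. First, $I_\xi$ is unimodal as soon as the negative jumps of $\xi$ have a monotone L\'evy density, whatever its other characteristics are (Theorem \ref{thm:main}). This includes all subordinators, all spectrally positive processes, and the stable, tempered stable, variance gamma, meromorphic and Lamperti-stable processes. Second, the theorem is false without a condition on the jumps. Already for a compound Poisson process with drift, $I_\xi$ can have arbitrarily many modes (Theorem \ref{thm:modes}). Third, the known extension of Yamazato's theorem is the only one that holds for all additive noises. If $\xi$ has any positive jumps, then $V_\infty$ fails to be unimodal for some independent Poisson process $\eta$ (Theorem \ref{thm:char}). We do not obtain a necessary and sufficient condition for the unimodality of an individual $I_\xi$.

After collecting preliminaries in Section \ref{S2}, we treat exponential functionals in Section \ref{S3}. The proof of unimodality starts from the Wiener-Hopf factorization of $I_\xi$ due to Pardo, Patie and Savov \cite{PPS,PS12,PS18}. We show that one factor stays unimodal under all positive power biasings and the other under all negative ones. On a logarithmic scale this is the situation of the convolution lemma behind Yamazato's theorem. The comparison of two critical points which we use for subordinators is modelled on the classical argument for one-sided selfdecomposable laws. Section \ref{S4} contains the results on (MM)GOU processes, and Section \ref{S5} the proofs postponed from Section \ref{S3}.

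\section{Unimodal laws and exponential functionals}\label{S2}

\subsection{Unimodality}

A finite measure on $\RR$ is \emph{unimodal with mode $m$} if its distribution function is convex on $(-\infty,m)$ and concave on $(m,\infty)$. Thus, apart from a possible atom at $m$, it has a density which is non-decreasing to the left of $m$ and non-increasing to the right. We need three facts, see \cite[Ch.\ 1]{DJ} and \cite[Secs.\ 52, 53]{Sato}.
\begin{enumerate}[label=(U\arabic*)]
\item Weak limits of unimodal laws are unimodal. If all of them have mode $0$, so does the limit.
\item The convolution of a unimodal law with a normal law is unimodal.
\item Selfdecomposable laws are unimodal.
\end{enumerate}

Let $X>0$ be a random variable. If $\EE[X^\theta]<\infty$, we write $X^{[\theta]}$ for a variable with law $x^\theta\,\PP(X\in\rmd x)/\EE[X^\theta]$. If $\EE[X^{-1}]<\infty$, we define the finite measure
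\[
\mu_X(\rmd y):=\EE\big[X^{-1};\log X\in\rmd y\big].
\]
A density $k$ of $X$ corresponds to the density $y\mapsto k(\ee^y)$ of $\mu_X$. Therefore $X$ is unimodal if and only if $\mu_X$ is. Moreover, $\mu_{X^{[\theta]}}$ is a multiple of $\ee^{\theta y}\mu_X(\rmd y)$, and $\mu_{X_1X_2}=\mu_{X_1}*\mu_{X_2}$ for independent $X_1,X_2$.

\subsection{The stationary equation}

We denote the L\'evy measure of $\xi$ by $\Pi$. The functional $I_\xi$ is a.s.\ finite if and only if $\xi$ is killed or drifts to $+\infty$, cf.\ \cite{BY05}.

Suppose that $\xi$ is the sum of a drift $d>0$ and an unkilled compound Poisson process with $\Pi\neq0$, and that it drifts to $+\infty$. Then $I_\xi$ has a density $k$ by \cite[Thm.\ 3.9]{BLM}. Its law is invariant for the generator
\[
f\mapsto(1-dx)f'(x)+\int\big(f(x\ee^{-z})-f(x)\big)\Pi(\rmd z).
\]
With $F$ the distribution function of $I_\xi$, this means that
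\begin{equation}\label{eq:LC}
(1-dx)\,k(x)=\int\big(F(x\ee^z)-F(x)\big)\,\Pi(\rmd z),\quad x>0,\ x\neq 1/d,
\end{equation}
cf.\ \cite[Prop.\ 2.1]{CPY}. We always use the version of $k$ given by \eqref{eq:LC}, which is continuous on $(0,\infty)\setminus\{1/d\}$.

\subsection{One-sided processes and the Wiener-Hopf factors}

Let $\phi\not\equiv0$ be a Bernstein function, i.e.\ the Laplace exponent of a possibly killed subordinator, and write $I_\phi$ for the exponential functional of this subordinator. By \cite{CPY,BY01},
\begin{equation}\label{eq:momI}
\EE[I_\phi^s]=\frac{s}{\phi(s)}\,\EE[I_\phi^{s-1}]<\infty,\quad s>0 .
\end{equation}
In particular $\EE[I_\phi^n]=n!/(\phi(1)\cdots\phi(n))$, and these moments determine the law.

Let $\cM$ be the class of Bernstein functions $\phi$ with $\phi(0)>0$ whose L\'evy measure has a non-increasing density. For $\phi\in\cM$ there is an unkilled L\'evy process $Y$ without positive jumps such that $\log\EE[\ee^{sY_1}]=s\phi(s)$, and it drifts to $+\infty$. We set $K_\phi:=I_Y$. By \cite{CPY,BY02},
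\begin{equation}\label{eq:momK}
\EE[K_\phi^{-s-1}]=\phi(s)\,\EE[K_\phi^{-s}]<\infty,\quad s\geq0,
\end{equation}
and the negative integer moments determine the law. Splitting the integral at the first passage time of $Y$ above $a>0$ gives $K_\phi\iv R_a+\ee^{-a}K_\phi$ with independent summands. So $K_\phi$ is selfdecomposable, and unimodal by (U3).

Now let $\xi$ be any L\'evy process with $I_\xi<\infty$ a.s. Its Wiener-Hopf factorization reads
\[
\log\EE[\ee^{z\xi_1};\zeta>1]=-\phi_+(-z)\phi_-(z),\quad z\in\ii\RR .
\]
Here $\phi_+$ and $\phi_-$ are the Laplace exponents of the ascending and the descending ladder height process, and $\phi_-(0)>0$. By \cite[Thm.\ 2.4]{PS18},
\[
\EE[I_\xi^{z-1}]=\frac{\Gamma(z)}{W_{\phi_+}(z)}\cdot\phi_-(0)W_{\phi_-}(1-z),\quad 0<\operatorname{Re}z<1,
\]
where $W_\phi$ is the Bernstein-gamma function, which satisfies $W_\phi(z+1)=\phi(z)W_\phi(z)$ and $W_\phi(1)=1$. Applied to the two one-sided processes above, the same formula identifies the two factors on the right. Hence, as in \cite{PPS,PS12},
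\begin{equation}\label{eq:fact}
I_\xi\iv I_{\phi_+}\cdot K_{\phi_-}\quad\text{with independent factors, whenever }\phi_-\in\cM .
\end{equation}
Finally, the L\'evy measure $\Pi_-$ of $\phi_-$ is given by Vigon's equation
\begin{equation}\label{eq:Vigon}
\Pi_-((x,\infty))=\int_{[0,\infty)}\Pi((-\infty,-x-y))\,\mathcal U_+(\rmd y),\quad x>0,
\end{equation}
where $\mathcal U_+$ is the measure with Laplace transform $1/\phi_+$. See \cite{Vig}, and \cite{PS12} for killed processes.

\section{The modes of exponential functionals}\label{S3}

\subsection{Sufficient conditions for unimodality}\label{S3a}

We begin with subordinators. The proofs of the next three statements are given in Section \ref{S5}.

\begin{prop}\label{prop:sub}
For every Bernstein function $\phi\not\equiv0$ the functional $I_\phi$ is unimodal.
\end{prop}

The two one-sided classes are stable under power biasing, in opposite directions. These transformations are known, cf.\ \cite{BY01,CKP}.

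\begin{lem}\label{lem:tilt}
Let $\theta>0$.
\begin{enumerate}
\item If $\phi\not\equiv0$ is a Bernstein function, then so is $\phi_\theta(s):=s\phi(s+\theta)/(s+\theta)$, and $I_\phi^{[\theta]}\iv I_{\phi_\theta}$.
\item If $\phi\in\cM$, then $\phi(\cdot+\theta)\in\cM$ and $K_\phi^{[-\theta]}\iv K_{\phi(\cdot+\theta)}$.
\end{enumerate}
\end{lem}

Convolution does not preserve unimodality in general. The following lemma is a version of Yamazato's convolution lemma \cite{Yam} without conditions on the supports.

\begin{lem}\label{lem:conv}
Let $\mu_1,\mu_2$ be non-zero measures on $\RR$ such that $\ee^{\theta y}\mu_1(\rmd y)$ and $\ee^{-\theta y}\mu_2(\rmd y)$ are finite and unimodal for every $\theta\geq0$. Then $\mu_1*\mu_2$ is unimodal.
\end{lem}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\xi$ be a possibly killed L\'evy process with $I_\xi<\infty$ a.s. Assume that
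\begin{equation}\label{eq:H}
\text{the restriction of $\Pi$ to $(-\infty,0)$ has a non-decreasing density, possibly zero,}
\end{equation}
or, more generally, that $\phi_-\in\cM$. Then $I_\xi$ is unimodal.
\end{theorem}

\begin{proof}
Condition \eqref{eq:H} says that $x\mapsto\Pi((-\infty,-x))$ is convex on $(0,\infty)$. By \eqref{eq:Vigon} the tail of $\Pi_-$ is then convex, too, so that $\phi_-\in\cM$. In either case \eqref{eq:fact} applies.

Fix $\eps>0$ and let $X_1\iv I_{\phi_+}^{[\eps]}$ and $X_2\iv K_{\phi_-}$ be independent. Let $\theta\geq0$. By \eqref{eq:momI} the measure $\ee^{\theta y}\mu_{X_1}(\rmd y)$ is finite. It is a multiple of $\mu_Z$ for $Z=I_{\phi_+}^{[\theta+\eps]}$, and hence unimodal by Lemma \ref{lem:tilt}(i) and Proposition \ref{prop:sub}. Likewise, $\ee^{-\theta y}\mu_{X_2}(\rmd y)$ is finite by \eqref{eq:momK}, and unimodal by Lemma \ref{lem:tilt}(ii) and (U3). Lemma \ref{lem:conv} shows that $\mu_{X_1X_2}=\mu_{X_1}*\mu_{X_2}$ is unimodal, and thus so is $X_1X_2$. As $\eps\downarrow0$ this product converges in law to $I_\xi$, and (U1) finishes the proof.
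\end{proof}

Through Lamperti's representation \cite{Lam} the theorem becomes a statement on passage times. For one-dimensional diffusions their unimodality is a theorem of R\"osler \cite{Ros}.

\begin{cor}\label{cor:pssMp}
\begin{enumerate}
\item Let $X$ be a positive self-similar Markov process with a.s.\ finite lifetime. If the L\'evy measure of its Lamperti process $\chi$ has a non-increasing density on $(0,\infty)$, then the lifetime is unimodal. In particular this holds whenever $X$ has no upward jumps.
\item Let $X$ be a strictly $\alpha$-stable process started at $x>0$, and suppose that $T=\inf\{t:X_t\leq0\}$ is a.s.\ finite. Then $T$ is unimodal, and so is $\int_0^TX_s^p\,\rmd s$ for every $p\in\RR$ for which this integral is a.s.\ finite.
\end{enumerate}
\end{cor}

\begin{proof}
For index $\alpha>0$ and starting point $x$, the lifetime in (i) equals $x^\alpha I_{-\alpha\chi}$, and $-\alpha\chi$ satisfies \eqref{eq:H}. In (ii), let $\chi$ be the Lamperti process of $X$ killed at $T$. The integral equals $x^{\alpha+p}I_{-(\alpha+p)\chi}$. By \cite{CC} the L\'evy density of $\chi$ is $c_\pm\ee^z|\ee^z-1|^{-1-\alpha}$ for $\pm z>0$, with constants $c_\pm\geq0$. It is non-increasing in $|z|$ on both half-lines, so \eqref{eq:H} holds whatever the sign of $\alpha+p$.
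\end{proof}

\begin{remark}
If $I_\phi$ has the density $k$, then $x^\theta k(x)$ is unimodal for all $\theta\geq0$, by Proposition \ref{prop:sub} and Lemma \ref{lem:tilt}(i). The density of $I_\phi^p$ at $x^p$ is $x^{1-p}k(x)/|p|$. So for a subordinator, $\log I_\phi$ and all powers $I_\phi^p$ with $p\leq1$ are unimodal as well.
\end{remark}

\subsection{Exponential functionals with many modes}\label{S3b}

In view of Theorem \ref{thm:main} and of the spectrally negative case, one might expect every exponential functional to be unimodal. This is not so.

\begin{theorem}\label{thm:modes}
For every $n\geq2$ there is an unkilled L\'evy process $\xi$, the sum of a unit drift and a compound Poisson process with finitely many jump sizes, such that $I_\xi<\infty$ a.s.\ and the following holds. The density of $I_\xi$ is continuous on $(1,\infty)$ and has at least $n$ local maxima in $(1,2)$, any two of which are separated by a point of strictly smaller density.
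\end{theorem}

We perturb a functional whose density is constant on an interval. Fix $\Lambda\in\RR$, numbers $1<b_1<\dots<b_n<2$ and weights $\beta_1,\dots,\beta_n>0$, where $n=0$ is allowed. For small $\eps\geq0$ let $\xi^\eps$ have unit drift and L\'evy measure
\begin{equation}\label{eq:Pieps}
\Pi_\eps=r_\eps\,\delta_{-\log2}+\eps\Big(\delta_{\log2}+\sum_{j=1}^n\beta_j\,\delta_{-\log b_j}\Big),
\end{equation}
where $r_\eps$ is chosen such that $\Pi_\eps(\RR)=1+\eps\Lambda$. As $\eps\downarrow0$ we have $r_\eps\to1$ and $\EE[\xi_1^\eps]\to1-\log2>0$. Let $F_\eps$ and $k_\eps$ be the distribution function and the density of $I_{\xi^\eps}$. For $x\neq1$, equation \eqref{eq:LC} reads
\begin{equation}\label{eq:LCeps}
(1-x)k_\eps(x)+(1+\eps\Lambda)F_\eps(x)=\eps F_\eps(2x)+r_\eps F_\eps(x/2)+\eps\sum_{j=1}^n\beta_jF_\eps(x/b_j).
\end{equation}
The next lemma is proved in Section \ref{S5}.

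\begin{lem}\label{lem:limit}
There is a constant $\kappa>0$ such that
\[
\lim_{\eps\downarrow0}k_\eps(x)=\begin{cases}0,&0<x<1,\\ \kappa,&1<x<2,\\ \kappa\big(1-\frac12\log(x-1)\big),&2<x<4,\end{cases}
\]
and
\[
\lim_{\eps\downarrow0}\frac{k_\eps(x)}{\eps}=-2\kappa\log(2-2x),\quad \tfrac12<x<1 .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:modes}]
Let $x\in(1,2)\setminus\{b_1,\dots,b_n\}$. Since $F_\eps$ is continuously differentiable away from $1$, we may differentiate \eqref{eq:LCeps} at $x$ and obtain
\[
\frac{(x-1)k_\eps'(x)}{\eps}=\Lambda k_\eps(x)-2k_\eps(2x)-\frac{r_\eps}{2}\,\frac{k_\eps(x/2)}{\eps}-\sum_{j=1}^n\frac{\beta_j}{b_j}\,k_\eps(x/b_j).
\]
By Lemma \ref{lem:limit} the right-hand side converges to $\kappa\,s(x)$ as $\eps\downarrow0$, where
\begin{equation}\label{eq:s}
s(x):=\Lambda-2+\gamma(x)-\sum_{j:\,b_j<x}\frac{\beta_j}{b_j},\qquad \gamma(x):=\log\big((2x-1)(2-x)\big).
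\end{equation}
The function $\gamma$ increases strictly on $[1,5/4]$, from $0$ to $\log(9/8)$. Put $a:=\log(9/8)/(2n+2)$, define $b_j\in(1,5/4)$ by $\gamma(b_j)=2ja$, and choose $\beta_j=2ab_j$ and $\Lambda=2-a$. Then
\[
s(b_j-)=a\quad\text{and}\quad s(b_j+)=-a,\qquad j=1,\dots,n .
\]
Hence there are points $1<x_1^-<b_1<x_1^+<x_2^-<\dots<b_n<x_n^+<2$ with $s(x_j^-)>0>s(x_j^+)$. For small $\eps>0$ it follows that $k_\eps'(x_j^-)>0>k_\eps'(x_j^+)$ for all $j$. The density $k_\eps$ is continuous on $(1,\infty)$. Its maximum over $[x_j^-,x_j^+]$ is therefore attained in the interior, and its minimum over $[x_j^+,x_{j+1}^-]$ is strictly smaller than its values at both endpoints. This proves the theorem.
\end{proof}

\begin{remark}
The simplest counterexample has $n=0$ and $\Lambda=1.9$ in \eqref{eq:Pieps}. It is
\[
\xi_t=t+(N'_t-N_t)\log2
\]
with independent Poisson processes $N'$ and $N$ of rates $\eps$ and $1+0.9\eps$. Here $s(1+)<0<s(5/4)$, so $I_\xi$ is not unimodal for small $\eps>0$. The effect does not depend on $\xi$ having finite variation. If $B$ is an independent Brownian motion, then $I_{\xi+\sigma B}\to I_\xi$ a.s.\ as $\sigma\to0$, by dominated convergence. By (U1), $I_{\xi+\sigma B}$ is not unimodal for small $\sigma$.
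\end{remark}

\section{Application to generalized Ornstein-Uhlenbeck processes}\label{S4}

By Theorem \ref{thm:main}, the stationary GOU process with $\eta_t=t$ is unimodal under \eqref{eq:H}. In this section we let the additive noise vary. All processes are unkilled.

\subsection{A converse to Yamazato's theorem}

\begin{theorem}\label{thm:char}
Let $\xi$ be a L\'evy process drifting to $+\infty$. The following are equivalent.
\begin{enumerate}
\item The process $\xi$ has no positive jumps.
\item $V_\infty$ is selfdecomposable for every bivariate L\'evy process $(\xi,L)$ for which \eqref{eq:Vinf} converges.
\item $V_\infty$ is unimodal for every such $(\xi,L)$.
\item $V_\infty$ is unimodal for every Poisson process $L$ independent of $\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (i) implies (ii) is observed in \cite{BLM}. It follows by splitting \eqref{eq:Vinf} at the first passage times of $\xi$. By (U3), (ii) implies (iii), and (iii) clearly implies (iv).

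Assume (iv), and write $V^c$ for $V_\infty$ when $L$ has rate $c>0$. Conditioning on $\xi$ gives
\[
\EE[\ee^{-\lambda V^c}]=\EE\Big[\exp\Big(-c\int_0^\infty\big(1-\exp(-\lambda\ee^{-\xi_s})\big)\rmd s\Big)\Big],\quad\lambda\geq0 .
\]
Hence the law of $V^c$ depends continuously on $c$, and $V^c/c\to I_\xi$ in law as $c\to\infty$. If $T$ is the first jump time of $L$, then
\begin{equation}\label{eq:fp}
V^c\iv \ee^{-\xi_T}(1+V^c)
\end{equation}
with independent factors on the right. For $\theta>0$ put $\psi(\theta):=\log\EE[\ee^{\theta\xi_1}]\in(0,\infty]$. By \eqref{eq:fp},
\begin{equation}\label{eq:neg}
\EE[(V^c)^{-\theta}]=\infty\ \text{ if }\psi(\theta)\geq c,\qquad \EE[(V^c)^{-\theta}]\leq\frac{c}{c-\psi(\theta)}\ \text{ if }\psi(\theta)<c .
\end{equation}

\emph{Step 1: For every finite $c\leq\psi(1)$, the variable $V^c$ has a non-increasing density on $(0,\infty)$.}
If $c<\psi(1)$, then $\psi(\theta)\geq c$ for some $\theta<1$ by Fatou's lemma. By \eqref{eq:neg} the density of $V^c$ is unbounded near $0$, so its mode is $0$. By continuity in $c$ and (U1), the mode is $0$ also for $c=\psi(1)$ if this is finite. Since $V^c>0$, there is no atom at $0$.

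\emph{Step 2: $\xi$ is not a compound Poisson process.}
Otherwise $p:=\PP(\xi_T=0)>0$. For $c<\psi(1)$, equation \eqref{eq:fp} shows that the density $k$ of $V^c$ satisfies $k(x)\geq p\,k(x-1)$ for a.e.\ $x>1$. As $k$ is unbounded near $0$, it is unbounded near $1$. This contradicts its monotonicity.

\emph{Step 3: $\psi(1)<\infty$.}
Otherwise Step 1 applies to all $c$. Then $I_\xi$ has mode $0$ by (U1), and therefore
\[
\liminf_{x\downarrow0}\PP(I_\xi\leq x)/x>0 .
\]
On the other hand, let $\tau:=\inf\{t:\xi_t>1\}$. Then $I_\xi\geq\tau/\ee+\ee^{-\xi_\tau}I'$, where $I'$ is a copy of $I_\xi$ independent of $(\tau,\xi_\tau)$. Treating the jumps of modulus larger than $1$ separately and using Doob's inequality, we see that $\PP(\tau\leq t)\leq Ct$ for some constant $C$. For $R>1$ the event $\{\xi_\tau>R\}$ requires a jump larger than $R-1$ at time $\tau$. Hence
\[
\PP(I_\xi\leq x)\leq C\ee x\,\PP(I_\xi\leq x\ee^R)+\ee x\,\Pi((R-1,\infty)).
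\]
Letting $x\downarrow0$ and then $R\to\infty$ yields $\PP(I_\xi\leq x)=o(x)$, a contradiction.

\emph{Step 4: The density at the critical rate.}
From now on let $c:=\psi(1)$. Let $k$ be the non-increasing density of $V^c$, with $k=0$ on $(-\infty,0]$. By convexity $\psi(\theta)\leq\theta c$ for $\theta\in(0,1)$, so \eqref{eq:neg} gives
\[
\frac{x^{1-\theta}k(x)}{1-\theta}\leq\EE[(V^c)^{-\theta}]\leq\frac1{1-\theta},\quad x>0 .
\]
Letting $\theta\uparrow1$ we find $k\leq1$. Monotonicity also gives $xk(x)\leq1$. Define
\[
g(y):=k(\ee^y-1),\qquad u(y):=\EE\big[\ee^{\xi_T}g(y+\xi_T)\big],\qquad y\in\RR .
\]
By \eqref{eq:fp} we have $u(y)=k(\ee^y)$ for a.e.\ $y$. The variable under the expectation is at most $2\ee^{-y}$, and $g$ has at most countably many discontinuities. Moreover, $\xi_T$ has no atoms, by Step 2 and \cite[Prop.\ I.15]{Ber}. Thus $u$ is continuous. Consequently $u(y)=k(\ee^y)$ for all $y$, the function $u$ is non-increasing, and $g$ is continuous away from $0$.

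Let $\widetilde\PP$ be the Esscher transform with density process $\ee^{\xi_t-ct}$. Under $\widetilde\PP$ the process $\xi$ is a L\'evy process with L\'evy measure $\ee^z\Pi(\rmd z)$, and
\begin{equation}\label{eq:pot}
u(y)=c\,\widetilde\EE\Big[\int_0^\infty g(y+\xi_t)\,\rmd t\Big].
\end{equation}
Let $y<0$ and $\sigma:=\inf\{t:y+\xi_t>0\}$. Since $g$ vanishes on $(-\infty,0]$, the strong Markov property gives
\[
u(y)=\widetilde\EE[u(y+\xi_\sigma);\sigma<\infty]\leq u(0).
\]
As $u$ is non-increasing, it equals the constant $M:=u(0)>0$ on $(-\infty,0]$. Put $y^*:=\sup\{y:u(y)=M\}\in[0,\infty)$.

\emph{Step 5: Conclusion.}
By \eqref{eq:pot} and the Markov property,
\[
u(y)-\widetilde\EE[u(y+\xi_t)]=c\int_0^t\widetilde\EE[g(y+\xi_s)]\,\rmd s .
\]
For $y<y^*$ the function $z\mapsto M-u(y+z)$ is bounded and continuous, and it vanishes near $0$. Dividing by $t$ and letting $t\downarrow0$, we get from \cite[Cor.\ 8.9]{Sato} that
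\begin{equation}\label{eq:h}
h(y):=\int\big(M-u(y+z)\big)\ee^z\,\Pi(\rmd z)=c\,g(y),\quad y<y^*,\ y\neq0 .
\end{equation}
Suppose that the support of $\Pi$ contains a point $z_0>0$. For $y<0$ we have $h(y)=0$, and thus $u(y+z_0)=M$. Hence $y^*\geq z_0>0$. For $0<y<y^*$ we have $0<\ee^y-1<\ee^{y^*}$, so that $g(y)=M$ and $h(y)=cM$.

Thus $h$ jumps from $0$ to $cM$ at the origin. But for $y<y^*/2$ the integrand in \eqref{eq:h} vanishes unless $z>y^*/2$, and $\int_{z>y^*/2}\ee^z\Pi(\rmd z)<\infty$ by Step 3. So $h$ is continuous at the origin by dominated convergence. This contradiction proves (i).
\end{proof}

The multimodality found in Theorem \ref{thm:modes} carries over to every additive noise with non-zero mean.

\begin{cor}\label{cor:mean}
Let $\eta$ be a L\'evy process with $\EE[|\eta_1|]<\infty$ and $\EE[\eta_1]\neq0$. Then there is a L\'evy process $\xi$ with bounded jumps, independent of $\eta$, such that the stationary distribution of \eqref{eq:GOU} exists and is not unimodal.
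\end{cor}

\begin{proof}
Take $\xi$ from Theorem \ref{thm:modes}, and let $V^{(N)}$ be the variable \eqref{eq:Vinf} for the slowed down process $(\xi_{t/N})_{t\geq0}$ and $L=\eta$. Let $\Psi_\eta$ be the characteristic exponent of $\eta$. Given $\xi$, the characteristic function of $V^{(N)}/N$ at $v$ is
\[
\exp\Big(N\int_0^\infty\Psi_\eta(v\ee^{-\xi_s}/N)\,\rmd s\Big).
\]
Since $\Psi_\eta(w)=\ii w\EE[\eta_1]+o(w)$ as $w\to0$, dominated convergence shows that $V^{(N)}/N\to\EE[\eta_1]I_\xi$ in law. By (U1), $V^{(N)}$ is not unimodal for large $N$.
\end{proof}

\subsection{Markov modulated processes}

Theorem \ref{thm:char} completes the following classification for the whole class \eqref{eq:GOU}.

\begin{cor}\label{cor:MM}
Let $(\xi,J)$ be a MAP such that $\xi$ drifts to $+\infty$. Then all stationary MMGOU processes driven by MAPs of the form $((\xi,\eta),J)$ have unimodal marginal distributions if and only if $|S|=1$ and $\xi$ has no positive jumps.
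\end{cor}

\begin{proof}
For $|S|=1$ this is Theorem \ref{thm:char}. For $S=\{1,\dots,|S|\}$ with $|S|\geq2$ we use a degenerate solution as in \cite[Thm.\ 3.3(b)]{BS}. Put
\[
L_t:=J_t-J_0-\int_{(0,t]}J_{s-}\rmd U_s .
\]
Then $((U,L),J)$ is a MAP, and $V=J$ solves $\rmd V_t=V_{t-}\rmd U_t+\rmd L_t$. Its stationary distribution has at least two atoms.
\end{proof}

\begin{remark}
Modulation also destroys unimodality in non-degenerate models. A classical example has $\xi_t=t$ and $\eta_t=\int_0^t(J_s-1)\rmd s$, where $J$ switches between $1$ and $2$ at rate $q$. The stationary density on $(0,1)$ is proportional to $(x(1-x))^{q-1}$, which is bimodal for $q<1$.
\end{remark}

\section{Additional proofs for the results in Section \ref{S3}}\label{S5}

\subsection{Proofs for the results in Section \ref{S3a}}

\begin{proof}[Proof of Proposition \ref{prop:sub}]
Write $\phi(s)=q+ds+\int(1-\ee^{-sz})\Pi(\rmd z)$. The Bernstein functions
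\[
\big(d+\tfrac1n\big)s+q(1-\ee^{-ns})+\int_{[1/n,n]}(1-\ee^{-sz})\Pi(\rmd z)+(d+2)(1-\ee^{-s/n})
\]
converge to $\phi$ on $(0,\infty)$. By \eqref{eq:momI} and the method of moments, their exponential functionals converge in law to $I_\phi$. By (U1) we may therefore assume that $q=0$ and $d>0$, that $\Pi$ is supported on $[\eps,1/\eps]$ for some $\eps>0$, and that $\lambda:=\Pi(\RR)$ is finite and larger than $d$.

Now $I_\phi$ takes values in $(0,1/d)$, and $F(x)<1$ for $x<1/d$. On $(\ee^{-\eps}/d,1/d)$, equation \eqref{eq:LC} reads $(1-dx)k=\lambda(1-F)$. Hence
\[
k(x)=C(1-dx)^{\lambda/d-1}
\]
on this interval, with some $C>0$. Thus $k$, extended by zero, is continuous on $(0,\infty)$, and $k'<0$ just to the left of $1/d$. Moreover $k>0$ on $(0,1/d)$, because at its largest zero in this interval the right-hand side of \eqref{eq:LC} would be positive. Differentiating \eqref{eq:LC}, we see that $k$ is continuously differentiable on $(0,1/d)$ with
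\begin{equation}\label{eq:ODE}
(1-dx)k'(x)=H(x)-\rho k(x),\qquad H(x):=\int\ee^zk(x\ee^z)\Pi(\rmd z),
\end{equation}
where $\rho:=\lambda-d>0$.

Let $m:=\inf\{x>0:k'<0\text{ on }(x,1/d)\}$. If $m=0$, we are done. Otherwise $H(m)=\rho k(m)>0$, so the set
\[
Z:=\{z:k(m\ee^z)>0\}
\]
has positive $\Pi$-measure. We show that $k'>0$ on $(0,m)$.

First let $x\in(m\ee^{-\eps},m)$. For $z$ in the support of $\Pi$ we have $m<x\ee^z<m\ee^z$. Thus $k(x\ee^z)\geq k(m\ee^z)$, with strict inequality for $z\in Z$. So $H(x)>H(m)$, and \eqref{eq:ODE} yields
\begin{equation}\label{eq:gron}
(1-dx)k'(x)>\rho\big(k(m)-k(x)\big).
\end{equation}
This says that $(k(m)-k(x))(1-dx)^{-\rho/d}$ is strictly decreasing on $(m\ee^{-\eps},m]$. As it vanishes at $m$, we get $k(x)<k(m)$, and then $k'(x)>0$ by \eqref{eq:gron}.

Suppose now that $k'$ has a zero in $(0,m)$, and let $y$ be the largest one. Then $k$ is strictly increasing on $[y,m]$. We claim that for $z>0$
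\begin{equation}\label{eq:ratio}
\frac{k(y\ee^z)}{k(y)}\geq\frac{k(m\ee^z)}{k(m)},\quad\text{with strict inequality for }z\in Z .
\end{equation}
If $y\ee^z\leq m$, the left-hand side is at least $1$ and the right-hand side is less than $1$. If $y\ee^z>m$, then $k(y\ee^z)\geq k(m\ee^z)$, while $k(y)<k(m)$. This proves \eqref{eq:ratio}. Integrating it against $\ee^z\Pi(\rmd z)$ gives
\[
H(y)/k(y)>H(m)/k(m)=\rho .
\]
So $k'(y)>0$ by \eqref{eq:ODE}, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tilt}]
(i) In the notation of the previous proof,
\[
\frac{\phi(s)}{s}=d+\int_0^\infty\ee^{-sz}\big(q+\Pi((z,\infty))\big)\rmd z .
\]
Passing from $\phi$ to $\phi_\theta$ multiplies the non-increasing function $q+\Pi((z,\infty))$ by $\ee^{-\theta z}$. So $\phi_\theta$ is a Bernstein function. By \eqref{eq:momI},
\[
\frac{\EE[I_\phi^{\theta+n}]}{\EE[I_\phi^\theta]}=\prod_{j=1}^n\frac{\theta+j}{\phi(\theta+j)}=\prod_{j=1}^n\frac{j}{\phi_\theta(j)}=\EE[I_{\phi_\theta}^n],\quad n\in\NN,
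\]
and the claim follows by moment determinacy.

(ii) Passing from $\phi$ to $\phi(\cdot+\theta)$ multiplies the L\'evy density by $\ee^{-\theta z}$, so $\phi(\cdot+\theta)\in\cM$. By \eqref{eq:momK}, both $K_\phi^{[-\theta]}$ and $K_{\phi(\cdot+\theta)}$ have the moment $\prod_{j=0}^{n-1}\phi(\theta+j)$ of order $-n$. These moments determine the law.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conv}]
Let $u$ and $v$ be the densities of the convolutions of $\mu_1$ and $\mu_2$ with a centered normal law. They are positive, integrable and real analytic. By (U1) it suffices to show that $w:=u*v$ is unimodal, as we can then let the variance tend to $0$.

The function $\ee^{\theta y}u(y)$ is a multiple of the convolution of $\ee^{\theta y}\mu_1(\rmd y)$ with a normal density. By (U2) it is unimodal for every $\theta\geq0$, and so is $\ee^{-\theta y}v(y)$. Let $a$ and $b$ be modes of $u$ and $v$, and put $\ell:=-u'/u$. The derivative of $\ee^{\theta y}u(y)$ has the sign of $\theta-\ell(y)$. Hence there are no $t_1<t_2$ and $\theta\geq0$ with $\ell(t_1)>\theta>\ell(t_2)$. Since $\ell\geq0$ on $[a,\infty)$, it follows for every $t_0\geq a$ that
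\[
\ell\leq\ell(t_0)\ \text{ on }(-\infty,t_0],\qquad \ell\geq\ell(t_0)\ \text{ on }[t_0,\infty).
\]

Let $y\geq a+b$, and put $t_0:=y-b$ and $\theta:=\ell(t_0)$. For $t\leq t_0$ we have $(u'+\theta u)(t)\geq0$ and $v'(y-t)\leq0$. For $t\geq t_0$ both inequalities are reversed. Therefore
\[
w''(y)+\theta w'(y)=\int_\RR(u'+\theta u)(t)\,v'(y-t)\,\rmd t<0 .
\]
The inequality is strict because both factors are real analytic and, by the integrability of $u$ and $v$, neither vanishes identically. Reflecting and interchanging the roles of $u$ and $v$, we find for every $y\leq a+b$ some $\theta$ with $w''(y)-\theta w'(y)<0$.

Thus $w''(y)<0$ whenever $w'(y)=0$. In particular $w$ has no local minimum, and so it is unimodal.
\end{proof}

\subsection{Proof of the lemma in Section \ref{S3b}}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
We first show that $I_{\xi^\eps}\to I_{\xi^0}$ in law. Since $\EE[\xi^0_1]>0$, there are $\theta,\rho\in(0,1)$ with $\EE[\exp(-\theta\xi_1^\eps)]\leq\rho$ for all small $\eps$. The jump sizes and rates are uniformly bounded, so the $\theta$-th moment of $\int_0^1\exp(-\xi_s^\eps)\rmd s$ is bounded uniformly in $\eps$. By subadditivity of $x\mapsto x^\theta$,
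\[
\EE\Big[\Big(\int_N^\infty\ee^{-\xi_s^\eps}\rmd s\Big)^\theta\Big]\leq C\rho^N,\quad N\in\NN,
\]
with $C$ independent of $\eps$. As $\Pi_\eps\to\Pi_0$ in total variation, $\xi^\eps$ and $\xi^0$ can be coupled so that they agree on $[0,N]$ with probability tending to $1$. This proves the convergence. Since $F_0$ is continuous, $F_\eps\to F_0$ uniformly, and \eqref{eq:LCeps} shows that $k_\eps(x)\to k_0(x)$ for all $x\neq1$.

Next we compute $k_0$. From $\xi_t^0\leq t$ we get $F_0(1)=0$. On $(1,2)$, equation \eqref{eq:LCeps} with $\eps=0$ reads $(x-1)k_0=F_0$. So $F_0(x)=\kappa(x-1)$ on $[1,2]$ for a constant $\kappa$. We have $\kappa>0$, because $\xi^0$ has no jump on an arbitrarily long initial time interval with positive probability. On $(2,4)$, differentiating \eqref{eq:LCeps} gives
\[
(x-1)k_0'(x)=-\tfrac12k_0(x/2)=-\kappa/2 .
\]
Together with $k_0(2)=\kappa$ this proves the first assertion.

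For the second assertion, let $\eps>0$ and $G_\eps:=F_\eps/\eps$. In \eqref{eq:LC} the negative jumps contribute non-positive terms. Therefore
\[
(1-x)k_\eps(x)\leq\eps F_\eps(2x),\quad 0<x<1 .
\]
This shows that $G_\eps(1/2)\leq F_\eps(1)\to0$, and that $G_\eps$ is bounded on $[0,x_0]$, uniformly in $\eps$, for each $x_0<1$. Dividing \eqref{eq:LCeps} by $\eps$ and using $G_\eps(x/2)\leq G_\eps(1/2)$, we obtain
\[
(1-x)G_\eps'(x)+G_\eps(x)=F_0(2x)+o(1)=\kappa(2x-1)+o(1)
\]
uniformly on $[1/2,x_0]$. Solving this linear equation, we see that $G_\eps\to G$ and $G_\eps'\to G'$ on $[1/2,1)$, where
\[
(1-x)G'(x)+G(x)=\kappa(2x-1),\qquad G(1/2)=0 .
\]
Hence $G'(1/2)=0$ and $(1-x)G''(x)=2\kappa$, which gives $G'(x)=-2\kappa\log(2-2x)$.
\end{proof}

\end{document}
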